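# One scaling function for the aging response of the 1D trap model, and the fluctuation dissipation relation at finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one dimensional trap model, for any trap exponent $0<\mu<1$, with a bias $h$ switched on at age $t_w$. We prove that the mean displacement after a further time $t$ is described, uniformly in $t$, $t_w$ and $h$, by a single continuous scaling function defined on a triangle. We also prove that the fluctuation dissipation relation survives at finite field, with a relative error at most of order $(ht)^{1+\mu}/(t+t_w)$. In the strong field, sub-aging regime this order is attained, and we compute the amplitude exactly. To leading order, the field acts by making the system older.

---

The one dimensional trap model is one of the few systems with quenched disorder whose aging can be analysed in detail. Without bias it converges to the singular diffusion of Fontes, Isopi and Newman (FIN) [1]. It has two relaxation times, $t_w$ and $t_w^\nu$, with $\nu=1/(1+\mu)$ [2,3].

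Its response to a bias was studied by Bertin and Bouchaud [4]. Using scaling arguments and simulations, they obtained one scaling function for weak bias and another for strong bias, and left open how to merge them. They also derived the fluctuation dissipation relation (FDR) in the aging regime, in the limit $h\to0$ at fixed times. Monthus [5] recovered the FDR from a non linear fluctuation theorem, under the condition that $h$ times the unbiased displacement is small. She then computed the response by a renormalization method that is exact as $\mu\to0$, treating short times through rare events [6]. For general $\mu$, the rigorous scaling limits of [7–9] and the amplitudes of [10] concern a bias present from the start. Quantitative Einstein relations have been obtained for reversible diffusions that have a stationary regime [11], which the present model lacks.

Two questions are therefore natural. Is there one scaling form for the whole range of $t$, $t_w$ and $h$? And how accurate is the FDR at finite field? We answer both for all $0<\mu<1$.

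In the model, each site $x\in\mathbb Z$ carries a trapping time $\tau_x\ge1$. These are independent and identically distributed, with $u^\mu\,{\rm Prob}(\tau>u)\to1$ as $u\to\infty$. The walker $X$ starts at $0$, leaves $x$ at rate $1/\tau_x$, and jumps to $x\pm1$ with probability $(1\pm h)/2$. The bias is zero before $t_w$. We write $\langle x\rangle_h$ for the mean of $X_{t_w+t}-X_{t_w}$, and $\langle\Delta x^2\rangle_0$ for the mean square of this increment when no bias is applied. Both are averaged over histories and over samples.

Throughout, $t\ge1$, $t_w\ge0$ and $0<h\le1$. The positive constants $k,K$ depend only on the law of $\tau$ and may change from line to line, and $\asymp$ means equality up to such constants. We set

$$b=t^\nu+ht,\qquad \ell=b^\mu,\qquad B=t_w^\nu+t^\nu+ht,\qquad c=\frac{\pi\mu}{\sin\pi\mu}.\tag{1}$$

Here $b$ is the depth of the traps that hold the biased walker for a time $t$, and $\ell$ is their spacing.

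The scaling function is built from the FIN diffusion. Let $\rho=\sum_iv_i\delta_{x_i}$, where the $(x_i,v_i)$ are Poisson points of intensity $dx\,\mu v^{-1-\mu}dv$. Let $Z$ be Brownian motion time-changed by the inverse of the clock $\int L(u,y)\rho(dy)$, with $L$ its local time, and put $\sigma^2=\langle Z_1^2\rangle$.

For $a_1,a_2,a_3\ge0$ with $a_1+a_2+a_3=1$, set $\alpha=a_1^{1+\mu}$, $\beta=a_2^{1+\mu}$ and $\gamma=a_3$. If $\gamma>0$, start a second process $Z'$ from $Z_\alpha$, in the same $\rho$:

- For $\beta>0$, $Z'$ is defined like $Z$, but from a Brownian motion with drift $\gamma/\beta$, and $Z'_1$ denotes its position after a time $\beta$.
- For $\beta=0$, $Z'$ crosses the atoms from left to right, including its starting atom. It waits at $x_i$ for an exponential time of mean $v_i/\gamma$, and $Z'_1$ is its position after unit time.

We then define

$$\Phi=\frac{\langle Z'_1-Z'_0\rangle}{\gamma}\quad(\gamma>0),\qquad \Phi=\sigma^2\,\frac{(\alpha+\beta)^{2\mu\nu}-\alpha^{2\mu\nu}}{\beta}\quad(\gamma=0),\tag{2}$$

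with $\Phi(1,0,0)=2\mu\nu\sigma^2$.

**Theorem 1.** *The function $\Phi$ is continuous and strictly positive on the closed triangle. As $B\to\infty$, uniformly in $t$, $t_w$ and $h$,*

$$\langle x\rangle_h=h\,t\,B^{\mu-1}\left[\Phi\Big(\frac{t_w^\nu}{B},\frac{t^\nu}{B},\frac{ht}{B}\Big)+o(1)\right].\tag{3}$$

The regimes predicted in [4] lie on the boundary of the triangle:

- The three corners give $2\mu\nu\sigma^2\,ht/t_w^{\nu(1-\mu)}$, $\ \sigma^2ht^{2\mu\nu}$ and $(ht)^\mu/[c\,\Gamma(1+\mu)]$.
- The edge $a_3=0$ is the weak bias function $f_1(z)=\sigma^2[(1+z)^{2\mu\nu}-1]$, with $z=t/t_w$.
- The edge $a_2=0$ is the strong bias function $f_2(z)=z(1+z)^{\mu-1}\Phi(\frac1{1+z},0,\frac z{1+z})$, with $z=ht/t_w^\nu$.
- The edge $a_1=0$ is the crossover of an unaged system.

We measure the violation of the FDR by $\mathcal V=1-\langle x\rangle_h/(h\langle\Delta x^2\rangle_0)$.

**Theorem 2.** *(a) For all $t$, $t_w$ and $h$,*

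$$|\mathcal V|\le K\,\frac{(ht)^2\,b^{\mu-1}}{t+t_w}\le K\,\frac{(ht)^{1+\mu}}{t+t_w}.\tag{4}$$

*(b) If $b/t_w^\nu\to0$, then*

$$\mathcal V=[1+o(1)]\,\frac{1-\mu}{1+\mu}\,\frac1{t\,t_w}\int_0^t\delta_h(s)\,ds\ \asymp\ \frac{(ht)^2\,b^{\mu-1}}{t_w},\tag{5}$$

*where $\delta_h>0$ is given by Eq. (12) and does not depend on $t_w$.*

*(c) If in addition $ht^{\mu\nu}\to\infty$, then*

$$\mathcal V=[1+o(1)]\,A_\mu\frac{(ht)^{1+\mu}}{t_w},\qquad A_\mu=\frac{(1-\mu)\sin\pi\mu}{\pi\mu(1+\mu)\,\Gamma(3+\mu)}.\tag{6}$$

The FDR thus holds whenever $\varepsilon=ht/(t+t_w)^\nu$ is small, even for $h=1$. This threshold is sharp, since for large $B$ Theorem 1 gives $1-\mathcal V\asymp(1+\varepsilon)^{\mu-1}$. For strong bias, the FDR lasts until the crossover time $t_w^\nu/h$ identified in [4]. This exceeds the time $h^{-(1+\mu)/\mu}$ of the linearization argument [5] by the large factor $(ht_w^{\mu\nu})^{1/\mu}$. Equation (6) also shows that $f_2$ is singular at the origin:

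$$f_2(z)=2\mu\nu\sigma^2z\,\big[1-A_\mu z^{1+\mu}+o(z^{1+\mu})\big].$$

We prove Theorem 2 first, starting from an exact expression for the violation. Let $\mathbb E$ be the average over samples and $\|\cdot\|_q$ the corresponding norms. Let $P_x^h$ be the law of the walk with constant bias $h$ in a given sample, and $H_y$ the hitting time of $y$. The generator is $L_h=\tau^{-1}(\frac12\Delta+hD)$, where $\Delta$ is the lattice Laplacian, $\nabla\phi(x)=\phi(x+1)-\phi(x)$ and $D\phi(x)=\frac12[\phi(x+1)-\phi(x-1)]$. Put

$$p^h_s(x,y)=P^h_x(X_s=y)/\tau_y,\qquad g_s(x,y)=\int_0^sp^h_r(x,y)\,dr,\qquad\omega=\frac{1-h}{1+h}.$$

Transposition of $\tau L_h$, and detailed balance, give

$$p_s^h(x,y)=p_s^{-h}(y,x),\qquad p_s^h(z,0)=\omega^z\,p^h_s(0,z)\quad(z\ge0).\tag{7}$$

These relations contain the fluctuation theorem of [5].

Starting from $y$, the time spent at $y$ before $H_{y+z}$ is exponential with mean $\tau_y\Lambda(z)$, where

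$$\Lambda(z)=\frac{1-\omega^z}{h}\asymp\min(z,1/h),\qquad\text{so that}\qquad\Lambda(j)\asymp\frac tb\quad\text{for } j=\lceil\ell\rceil.\tag{8}$$

For $h=0$ one has $\Lambda(z)=2z$. For a passage against the bias, the mean is larger than in (8).

Let $U_T(x)=\sum_yp^0_T(x,y)$ be the mean jump rate at time $T$ of an unbiased walk started at $x$, and let $m(T)=\mathbb E\,U_T(0)$. The unbiased walk is a martingale, so $\langle\Delta x^2\rangle_0=\int_0^tm(t_w+s)\,ds$. The biased walk has drift $h/\tau_y$ at $y$, so

$$\frac{\langle x\rangle_h}{h}=\int_0^tds\ \mathbb E\sum_{x,y}p^0_{t_w}(0,x)\,\tau_x\,p^h_s(x,y)=\int_0^tds\ \mathbb E\big[e^{sL_h}U_{t_w}(0)\big].$$

For the second equality, translate $y$ to the origin, apply (7), and reflect the sample. Duhamel's formula for $e^{sL_h}-e^{sL_0}$ now gives

$$\frac{\langle x\rangle_h}{h}-\langle\Delta x^2\rangle_0=h\int_0^tdu\sum_{z\in\mathbb Z}\mathbb E\big[g_{t-u}(0,z)\,DU_{t_w+u}(z)\big].\tag{9}$$

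All sums converge absolutely, since $0\le U\le1$ and $\sum_zg_s(0,z)\le s$.

We simplify (9) with two reflections. Reflecting the sample about $0$ and using (7) shows that the term $-z$ equals $-\omega^z$ times the term $z$, and that the term $z=0$ vanishes. Reflecting it about $z/2$ leaves $g_s(0,z)$ unchanged, again by (7), and turns $DU(z)$ into $-DU(0)$. Hence

$$\frac{\langle x\rangle_h}{h}-\langle\Delta x^2\rangle_0=h^2\int_0^tdu\sum_{z\ge1}\Lambda(z)\,\mathbb E\big[g_{t-u}(0,z)\,Q_{t_w+u}(z)\big],\tag{10}$$

$$Q_T(z)=\tfrac12\big[DU_T(z)-DU_T(0)\big]={\sum_{0\le y\le z}}'\ \tau_y\,\dot U_T(y).\tag{11}$$

The prime gives weight $\frac12$ to the two end points, and the last equality follows from $\Delta U=2\tau\dot U$.

The idea is that $\dot U_T$ varies only on the large scale $T^{\mu\nu}$, so that it can be replaced by its mean $m'(T)$. This leads us to define

$$S(z)={\sum_{0\le y\le z}}'\ \tau_y,\qquad\delta_h(s)=h^2\sum_{z\ge1}\Lambda(z)\,\mathbb E\big[g_s(0,z)S(z)\big].\tag{12}$$

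Two lemmas justify the replacement. The first shows that deep traps do not dominate (12), although $\mathbb E\,\tau=\infty$.

Fix $s\le t$ and, for $z\ge1$, put $Y_z=g_s(0,z)S(z)/t$. For $i\ge1$, define $Y_z^{(i)}$ in the same way for the walk killed at $-ij$ and $z+ij$. It increases with $i$ and depends on at most $z+2ij$ consecutive sites.

**Lemma 1.**

1. *$\mathbb E\,P_0^{\pm h}(H_z\le t)\le Ke^{-k|z|/\ell}$ for all $z\in\mathbb Z$. This also holds for $h=0$.*
2. *$0\le Y_z\le1$, $\ \mathbb EY_z\le Ke^{-kz/\ell}$, and $\|g_t(0,z)\|_2\le K(t/b)\,e^{-kz/\ell}$.*
3. *$\mathbb E\,[Y_z-Y_z^{(i)}]\le Ke^{-ki}$.*
4. *$\delta_h(t/2)\asymp\delta_h(t)\asymp(ht)^2b^{\mu-1}$.*

*Proof.* (1) Cut the interval from $0$ to $z$ into blocks of $2j$ sites. Independently for each block, with probability at least $k$, its first half contains a site with $\tau>b$. The time spent at that site, before the walk first gets $j$ sites further, is exponential with mean at least $b\Lambda(j)\ge kt$. Given the sample, these times are independent, and each exceeds $t$ with probability bounded below. This proves the bound.

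(2) By (7) and the strong Markov property, for $x\le y\le z$,

$$g_s(x,z)\le P_z^{-h}(H_y\le s)\,g_s(x,y).$$

Since $\sum_y\tau_yg_s(x,y)=s$, we obtain

$$g_s(x,z)\,S(z)\le s\qquad(x\le0),\tag{13}$$

and in particular $Y_z\le1$. Splitting $S(z)$ at $z/2$ gives

$$Y_z\le P_z^{-h}(H_{\lfloor z/2\rfloor}\le t)+P_0^h(H_{\lceil z/2\rceil}\le t),$$

so part 1 bounds $\mathbb EY_z$.

Next, separate the visits to $0$ before and after $H_j$. By (7) and (13),

$$g_t(0,0)\le\Lambda(j)+g_t(j,0)\le\Lambda(j)+t/S(j).\tag{14}$$

The deepest trap in $[0,j]$ gives ${\rm Prob}(S(j)<\epsilon b)\le\exp(-k\epsilon^{-\mu})$, so $\|g_t(0,0)\|_4\le Kt/b$. We conclude with $g_t(0,z)\le P_0^h(H_z\le t)\,g_t(z,z)$, Hölder's inequality and part 1.

(3) Killing decreases $g_s(0,z)$ by at most

$$P_0^h(H_{-ij}\le s)\,g_s(-ij,z)+P_0^h(H_z\le s)\,P_z^h(H_{z+ij}\le s)\,g_s(z,z).$$

Moreover $P_0^h(H_z\le s)\,g_s(z,z)\le g_{2s}(0,z)$. Multiply by $S(z)/t$, then use (13) and part 1.

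(4) The function $\delta_h$ is increasing. The upper bound follows from part 2 and from

$$\sum_{z\ge1}\Lambda(z)e^{-kz/\ell}\le K\ell t/b.\tag{15}$$

For the lower bound, let $H$ be the exit time of $I=(-4j,4j)$, and let $G$ be $g_\infty$ for the walk killed at $H$. For $j\le z\le2j$, the gambler's ruin formulas give $G(0,z)\ge\frac23G(z,z)$ and $G(z,z)\ge\frac12\Lambda(2j)$. The mean of $H$ is at most $\Lambda(8j)\sum_I\tau_y$.

By (8) we can fix $\kappa>0$ such that $\sum_I\tau_y\le\kappa b$ implies $P_0^h(H>t/2)\le\frac13$. On that event,

$$g_{t/2}(0,z)\ge G(0,z)-\tfrac13G(z,z)\ge kt/b.$$

Require also $\sum_{0<y<j}\tau_y\ge\kappa b/2$. The joint event has probability at least $k$ for large $b$, because one-sided stable laws have full support on $(0,\infty)$. Summing over $j\le z\le2j$ gives $\delta_h(t/2)\ge k(ht)^2b^{\mu-1}$. If $b$ is bounded, so is $t$, and the term $z=1$ of (12) is already at least $kh^2$. ∎

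The second lemma controls the aged profile.

**Lemma 2.** *For each fixed $n\ge0$, $\ m^{(n)}(T)\sim\sigma^2\frac{d^{n+1}}{dT^{n+1}}T^{2\mu\nu}$ as $T\to\infty$. For all $T>0$,*

$$\|\nabla U_T\|_2\le KT^{\mu\nu-1},\qquad\|\nabla\dot U_T\|_2\le KT^{\mu\nu-2}.\tag{16}$$

*If $T\ge1$, $\xi=T^{\mu\nu}$, and $Y\in[0,1]$ depends on at most $N_0$ consecutive sites, then*

$$\big|{\rm Cov}\big(Y,\dot U_T(0)\big)\big|\le K\,(\mathbb EY)^{1/3}\,(N_0/\xi)^{1/4}\,T^{2\mu\nu-2}.\tag{17}$$

*Proof.* We use the environment seen from the particle [12]. On translation covariant fields, take the scalar product $(V,V')=\mathbb E[\tau_0V(0)V'(0)]$. Then $L_0$ is bounded and self-adjoint, with $(V,L_0V)=-\frac12\|\nabla V\|_2^2$. The field $f=1/\tau$ has finite norm, $U_T=e^{TL_0}f$, and $m(T)=(f,U_T)$. So $m$ is completely monotone, and

$$\|\nabla U_T\|_2^2=-2m'(2T),\qquad\mathbb E[\tau_0\dot U_T(0)^2]=m''(2T),\qquad\|\nabla\dot U_T\|_2^2=-2m'''(2T).$$

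By [1], the unbiased $X_T/T^{\mu\nu}$ converges in law to $Z_1$. With Lemma 1(1), this gives $\int_0^Tm\sim\sigma^2T^{2\mu\nu}$, with $0<\sigma^2<\infty$. The monotone density theorem [13] allows us to differentiate this relation repeatedly. The derivatives of $m$ are bounded near $0$, so (16) follows.

Now let $V=\dot U_T$. Call a site deep if $\tau>T^\nu$, which has probability $\asymp1/\xi$. Let $y$ be the first deep site with $y\ge0$. By Hölder's inequality,

$$\|V(0)-V(y)\|_{3/2}\le\|\nabla V\|_2\sum_{x\ge0}{\rm Prob}(y>x)^{1/6}\le K\xi\,T^{\mu\nu-2}.$$

Let $d$ be the distance from $0$ to the previous deep site. Translation invariance and Hölder's inequality give

$$\mathbb E|V(y)|^{3/2}=\mathbb E\big[d\,|V(0)|^{3/2};\,0\text{ deep}\big]\le\big[T^{-\nu}m''(2T)\big]^{3/4}\,(K\xi^3)^{1/4}.$$

Together these bounds yield $\|V(0)\|_{3/2}\le KT^{2\mu\nu-2}$. This already proves (17) when $N_0>\xi$.

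Otherwise, replace $V(0)$ in $\mathbb E[YV(0)]$ by its average over $0\le x<N$. The error is at most $N\|Y\|_2\|\nabla V\|_2$. By translation invariance the average can be moved onto $Y$. The resulting average $\bar Y$ lies in $[0,1]$ and has variance at most $2N_0\,\mathbb EY/N$. Hence

$$|{\rm Cov}(Y,V(0))|\le N\|Y\|_2\|\nabla V\|_2+(2N_0\,\mathbb EY/N)^{1/3}\,\|V(0)\|_{3/2}.$$

The choice $N=\lceil N_0^{1/4}\xi^{3/4}\rceil$ gives (17). ∎

We can now prove parts (a) and (b) of Theorem 2. Lemma 2 gives $\langle\Delta x^2\rangle_0\asymp t\,(t+t_w)^{2\mu\nu-1}$. There are two cases.

Suppose first that $b\ge t_w^\nu$, and use the first form of $Q$ in (11). By Lemma 1(2), (15) and (16), the right side of (10) is bounded in modulus by

$$Kh^2\,\frac{\ell t}{b}\,\frac tb\int_0^t(t_w+u)^{\mu\nu-1}du\le K(ht)^2b^{\mu-2}\,t\,(t+t_w)^{\mu\nu-1}.$$

In this case $b\ge k(t+t_w)^\nu$, and (4) follows.

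Suppose next that $b\le t_w^\nu$, so that $t\le t_w$. Use the second form of $Q$, with $T=t_w+u$ and $s=t-u$. Replacing each $\dot U_T(y)$ by $\dot U_T(0)$ changes the expectation in (10) by at most

$$t\,z\,\|Y_z\|_2\,\|\nabla\dot U_T\|_2\le Kt\,e^{-kz/\ell}\,(\ell/\xi)\,T^{2\mu\nu-2}.$$

What remains is $t\,\mathbb E[Y_z\dot U_T(0)]$. Write $Y_z=\sum_{i\ge1}(Y_z^{(i)}-Y_z^{(i-1)})$, with $Y_z^{(0)}=0$. By Lemma 1(2,3), the $i$-th term has mean at most $Ke^{-k(i+z/\ell)}$. Applying (17) to each term and summing gives

$$\big|\mathbb E[Y_z\dot U_T(0)]-m'(T)\,\mathbb EY_z\big|\le Ke^{-kz/\ell}\,(\ell/\xi)^{1/4}\,T^{2\mu\nu-2}.$$

We sum over $z$ with (15), and use Lemma 1(4) to turn the error into a relative one:

$$\frac{\langle x\rangle_h}{h}-\langle\Delta x^2\rangle_0=\Big[1+O\big((b/t_w^\nu)^{\mu/4}\big)\Big]\int_0^t\delta_h(t-u)\,m'(t_w+u)\,du.\tag{18}$$

This gives (4) in the second case. It also gives (5), because $-Tm'(T)/m(T)\to1-2\mu\nu=(1-\mu)/(1+\mu)$.

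We turn to Theorem 1. Consider any sequence of parameters along which $B\to\infty$ and the three arguments in (3) converge to $(a_1,a_2,a_3)$. We show that $\langle x\rangle_h/(htB^{\mu-1})\to\Phi(a_1,a_2,a_3)$.

If $\gamma=0$, Eq. (4) gives $\mathcal V\to0$, and the claim follows from the asymptotics of $m$.

Let then $\gamma>0$, and put $n=B^\mu$ and $\rho_B=B^{-1}\sum_x\tau_x\delta_{x/n}$. The samples can be coupled so that, almost surely, $\rho_B\to\rho$ vaguely and atom by atom [1, Sec. 3]. The latter means that each atom $(x_i,v_i)$ is carried by a site $y$ with $(y/n,\tau_y/B)\to(x_i,v_i)$. We fix such a realization and show that $(X_{t_w+t}-X_{t_w})/n$ converges in law to $Z'_1-Z'_0$.

*The case $\beta>0$.* We follow Stone's argument [14], as in [1,8,9]. Here $h\to0$ and $\theta=n\,{\rm artanh}\,h\to\gamma/\beta$. In units $n$ of length and $nB$ of time, the biased walk is exactly a Brownian motion with drift $\theta$, time-changed by the inverse of the clock

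$$\frac{\theta}{nh}\int L(u,y)\,\rho_B(dy).$$

The local time is jointly continuous, and compactly supported in $y$. The laws of the drifted motions converge in total variation on bounded time intervals. So the clocks converge locally uniformly, for any convergent sequence of starting points. The limiting clock is continuous, strictly increasing and unbounded, so the time-changed processes converge too. The same argument without drift gives $X_{t_w}/n\to Z_\alpha$. Since $t/(nB)\to\beta$, the claim follows.

*The case $\beta=0$.* We still have $X_{t_w}/n\to Z_\alpha$, but we now need to know which trap is occupied at $t_w$. If $\alpha=0$, the limit point $0$ is almost surely not an atom.

If $\alpha>0$, reversibility gives $p^0_T(0,y)^2\le p^0_T(0,0)\,p^0_T(y,y)$, and $p^0_T(y,y)$ decreases in $T$. With (14) at $h=0$, this shows that $B\,p^0_{t_w}(0,y)$ stays bounded for $y/n$ in any bounded set. The probability of occupying a site of that set with $\tau_y<\epsilon B$ therefore vanishes with $\epsilon$. So the probability of the site carrying $x_i$ converges to $P(Z_\alpha=x_i)$, and these limits sum to one, as in [1].

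It thus suffices to start the biased walk at a site whose limit $x$ is either the atom it carries or not an atom. Now $hn\to\infty$. A site lying $\epsilon n$ behind the walker is ever visited again with probability at most $e^{-2h\epsilon n}\to0$. Applying this on a grid of mesh $\epsilon n$ shows that backtracking is $o(n)$ over any distance of order $n$.

Fix $z>x$ that is not an atom. Write the time spent at $y$ before $H_{\lfloor zn\rfloor}$ as $\tau_yN_y$, so that $hN_y$ has mean at most one. Take finitely many sites carrying atoms in $[x,z)$. For these, the $hN_y$ converge to unit exponentials $e_i$, by (8). The $e_i$ are independent, since with probability tending to one the walk never returns to one of these sites after reaching the next.

The other sites of $[(x-\epsilon)n,zn]$ contribute to $H_{\lfloor zn\rfloor}/t$ a mean of at most $B/(ht)$ times their $\rho_B$-mass. This is arbitrarily small if enough atoms are kept and $\epsilon$ is small. Hence, in law,

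$$H_{\lfloor zn\rfloor}/t\to W(x,z)/\gamma,\qquad W(x,z)=\sum_{x_i\in[x,z)}v_ie_i.\tag{19}$$

This adapts the directed limit of [7,8] to a fixed sample and an occupied starting trap. The variable $W(x,z)$ has a continuous law, and is strictly increasing and unbounded in $z$. Inverting (19), and using the absence of backtracking, proves the claim.

In both cases, Lemma 1(1) applied to each of the two stages shows that $\sup_{s\le t_w+t}|X_s|/n$ has a uniform exponential tail after averaging over samples. So the means converge, which is the claimed limit.

The limit is strictly positive. This is clear for $\gamma=0$ and for $\beta=0$. For $\beta,\gamma>0$, optional stopping shows that $\langle Z'_1-Z'_0\rangle$ is $\gamma/\beta$ times the mean Brownian time elapsed. Finally, every point of the triangle is the limit of some admissible sequence, and we have proved convergence along all such sequences. A diagonal argument shows that $\Phi$ is continuous, and compactness makes (3) uniform. This proves Theorem 1.

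It remains to compute the amplitudes. Averaging over $\rho$ and the $e_i$, the Poisson formulas give

$$\big\langle e^{-\lambda W(0,x)}\big\rangle=e^{-cx\lambda^\mu},\qquad\big\langle\rho[0,x]\,e^{-\lambda W(0,x)}\big\rangle=cx\lambda^{\mu-1}e^{-cx\lambda^\mu}.\tag{20}$$

Integrating the first over $x$ and inverting the Laplace transform yields $\Phi(0,0,1)=1/[c\,\Gamma(1+\mu)]$.

For Theorem 2(c), let $ht^{\mu\nu}\to\infty$ and apply (19) with $t_w=0$, so that $n=\ell$, $\gamma=1$ and $b\sim ht$. Fix $x>0$ and put $z=\lceil x\ell\rceil$.

The total time ever spent at $z$, divided by $\tau_z$, is exponential with mean $1/h$ and independent of $H_z$. It is either all spent before $t$ or all after $t$, unless $H_z\le t<H_{z+\lceil\epsilon\ell\rceil}$ or the walk returns to $z$ after the latter time. By (19), the limiting probability of these exceptions vanishes with $\epsilon$. The Cauchy–Schwarz inequality then gives

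$$h\,g_t(0,z)\to P\big(W(0,x)\le1\mid\rho\big).$$

Moreover $S(z)/b\to\rho[0,x]$ and $h\Lambda(z)\to1$. Lemma 1(2) allows dominated convergence in (12), so

$$\frac{\delta_h(t)}{(ht)^{1+\mu}}\to J(1),\qquad J(s)=\int_0^\infty dx\,\big\langle\rho[0,x]\,;\,W(0,x)\le s\big\rangle.$$

By (20), $\int e^{-\lambda s}dJ(s)=1/(c\lambda^{1+\mu})$. Therefore

$$\delta_h(t)\sim\frac{(ht)^{1+\mu}}{c\,\Gamma(2+\mu)}.\tag{21}$$

This holds uniformly when $t$ is replaced by $s\in[\epsilon t,t]$, and the range $s<\epsilon t$ contributes at most $\epsilon t\,\delta_h(t)$ to the integral in (5). Inserting (21) in (5) gives (6), and completes the proof of Theorem 2.

To conclude, Eq. (18) has a simple meaning. Up to the first non linear correction, the response is $h\int_0^tm\big(t_w+s+\delta_h(s)\big)\,ds$. This is the linear response of a system that the field has aged by an extra time $\delta_h(s)$, an effect reminiscent of overaging in sheared colloids [15]. For $\mu=1/2$, the value simulated in [4], the strong field violation is $\mathcal V\simeq\frac{16}{45\pi^{3/2}}(ht)^{3/2}/t_w$, with no adjustable constant.

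All our statements concern averages over samples. Inside the triangle, $\Phi$ is given by the representation (2) and not in closed form. We have shown that the response is smaller than its linear value when $b\ll t_w^\nu$, and when $B$ and $\varepsilon$ are large. Whether this holds throughout the triangle remains open.

**References**

[1] L. R. G. Fontes, M. Isopi and C. M. Newman, Ann. Probab. **30**, 579 (2002).

[2] G. Ben Arous and J. Černý, arXiv:cond-mat/0210633.

[3] E. M. Bertin and J.-P. Bouchaud, arXiv:cond-mat/0210521.

[4] E. M. Bertin and J.-P. Bouchaud, arXiv:cond-mat/0303582.

[5] C. Monthus, arXiv:cond-mat/0305618.

[6] C. Monthus, arXiv:cond-mat/0306407.

[7] O. Zindy, arXiv:0712.1951.

[8] N. Gantert, P. Mörters and V. Wachtel, arXiv:1003.1490.

[9] M. Cabezas Parra, arXiv:1003.4978.

[10] S. Burov, J. Stat. Mech. (2020) 073207.

[11] A. Bou-Rabee and R. Xu, arXiv:2605.26082.

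[12] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

[13] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Sec. 1.7.

[14] C. Stone, Illinois J. Math. **7**, 638 (1963).

[15] V. Viasnoff and F. Lequeux, Phys. Rev. Lett. **89**, 065701 (2002).
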